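# Verifying Security Policies in Multi-agent Workflows that Omit Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkbeiner, Müller, Seidl and Zălinescu proved that non-interference with declassification is decidable for multi-agent workflows with loops, provided that no update omits a variable and the number of causal agents is bounded. We extend their theorem to *admissible* workflows, which may omit variables, quantify in guards, and feed the results back into the relations from which they were computed. For bounded width and depth $d\ge 1$, the problem is $d$-EXPSPACE-complete. Non-omitting workflows have depth 0. Dropping any one of the conditions that define the class makes the problem undecidable. If quantifiers arise only from optional updates, we can also decide the existence of attacks by coalitions of unbounded size, given a bound on the number of times the secret is relayed.

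## 1 Introduction

Workflow systems often pass on a piece of information without its origin. A conference management system, for example, may show a referee the reports on a paper while withholding who wrote them. In a relational model, such a step is a projection: the update *omits* a variable that occurs in its guard.

Finkbeiner, Müller, Seidl and Zălinescu [4] introduced a language for workflows with loops and arbitrarily many agents. They showed that non-interference with declassification is decidable under two restrictions on the model. The workflow must be *non-omitting*, which excludes projections and quantified guards. And only a bounded number of agents may be *causal*, that is, may let their actions depend on what they have seen.

The strongest later decidability results known to us are due to Müller and Seidl [9]. They admit existential quantifiers that are controlled by an input predicate, and they decide non-interference for three syntactically restricted subclasses of stratified systems. Coalitions are again of bounded size.

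We prove decidability for *admissible* workflows. This class contains all non-omitting workflows, with every declassification condition allowed in [4]. It contains all stratified workflows whose projections are controlled by the choices of agents, with no further restriction on negation, deletion or resets. It also allows projections that no input controls, and recursion through projections. Anonymous reviewing with a discussion phase uses both of these features.

The procedure of [4] instantiates all quantifiers over a few Skolem constants. This fails here, because a projection inside a loop can need a new witness in each iteration. We arrange the witnesses in a tree of bounded depth and unbounded branching, and describe the possible histories of a node by a Büchi automaton. The main difficulty is that an element cut off from its own witnesses behaves differently than before. We must show that these changes cannot travel back to the root.

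The method also applies to coalitions of unbounded size. Suppose that quantifiers arise only from optional updates and that declassification conditions are quantifier-free and non-temporal. Then all agents may be causal, and it suffices to bound the number of consecutive relays.

Finally, we determine the complexity for each depth at bounded width. We also show that none of the conditions for admissibility, nor the bound on relays, can simply be dropped.

## 2 Preliminaries

Let $\exp_0(n)=n$ and $\exp_{d+1}(n)=2^{\exp_d(n)}$. The class $d$-EXPSPACE consists of the problems decidable in space $\exp_d(n^{O(1)})$. We sometimes treat tuples as sets.

### 2.1 First-Order LTL and Automata

We use many-sorted first-order linear-time temporal logic (FOLTL) with equality, constants, relation symbols and the operators $\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf W$. Universes are non-empty and may be infinite. Universes and constants do not change over time, and all formulas are well-sorted.

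We rely on two standard results.

- An LTL formula of size $n$ has an equivalent nondeterministic Büchi automaton with $2^{O(n)}$ states [14].
- An alternating Büchi automaton with $n$ states has an equivalent nondeterministic Büchi automaton with $2^{O(n)}$ states [8].

Both constructions can be carried out on the fly in polynomial space.

**Lemma 1.** *Let $\mathcal A$ be a Büchi automaton with $s$ states, some of whose transitions are marked, and let $\Sigma_0$ be a set of letters. Let $L$ consist of the words $\sigma$ such that, for every $t$ with $\sigma_t\in\Sigma_0$, some accepting run of $\mathcal A$ on $\sigma$ takes a marked transition at time $t$. Then one can construct a Büchi automaton for $L$ with $2^{O(s)}$ states.*

*Proof.* The subset construction annotates position $t$ with the set $S_t$ of states reachable on $\sigma_0\dots\sigma_{t-1}$. On annotated words, use an alternating automaton that consists of $\mathcal A$ and a new initial state. The new state is accepting and loops forever. Whenever it reads a letter in $\Sigma_0$, it must also choose a marked transition on that letter from a state in $S_t$, and start a copy of $\mathcal A$ in the target state. This automaton accepts the annotation of $\sigma$ iff $\sigma\in L$. Remove alternation and take the product with the subset automaton. ∎

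### 2.2 Relational Systems

A *system* has finitely many *input symbols*, *state symbols* and constants, with at least one constant of each sort. It specifies:

- for each state symbol $R$, a first-order *update* $\Phi_R(\bar y)$, written with $\neg,\land,\lor,\exists$;
- for each input symbol $I$, a quantifier-free FOLTL formula $\chi_I(\bar y)$, its *permission*;
- a closed quantifier-free FOLTL formula $\omega$, the *goal*.

A *model* of the system is a model of
$$
\omega\;\land\;\bigwedge_R\forall\bar y.\,\Big(\neg R(\bar y)\land\mathsf G\big(\mathsf X R(\bar y)\leftrightarrow\Phi_R(\bar y)\big)\Big)\;\land\;\bigwedge_I\forall\bar y.\,\mathsf G\big(I(\bar y)\to\chi_I(\bar y)\big).
$$

**Quantifications.** A *quantification* is an occurrence of a subformula $\exists\bar z.\,\gamma$ in an update. We call $\gamma$ its *body* and the sorts of $\bar z$ *witness sorts*. Each quantification gets a new relation symbol $Q$, whose parameters $\bar y$ are its free variables.

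For a formula $\beta$, let $\beta^\circ$ result from replacing its outermost quantifications by the corresponding atoms. The *definitions* of $R$, $I$ and $Q$ are the quantifier-free formulas $\Phi_R^\circ(\bar y)$, $\chi_I(\bar y)$ and $\gamma_Q^\circ(\bar y,\bar z)$, respectively.

A quantification may be declared *voluntary* if its body has a conjunct $I(\bar x)$, where $I$ is an input symbol and $\bar x$ lists all of $\bar y$ and $\bar z$. This conjunct is its *switch*. All other quantifications are *mandatory*.

The *width* of a system is the maximum, over its input and state symbols, of the arity plus the number of nested bound variables in the update, if there is one.

**Positions.** A *position* $(X,i)$ is the $i$-th argument place of an input, state or quantification symbol $X$. Adapting the dependency graph of Fagin et al. [3], we draw the following edges.

1. An *ordinary* edge $(X,i)\to(Y,j)$ if the $i$-th parameter of $X$ is the $j$-th argument of a $Y$-atom in the definition of $X$.
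2. An *ordinary* edge $(I,i)\to(Y,j)$ if some voluntary $Q$ has the switch $I(\bar x)$ and $x_i$ is the $j$-th argument of a $Y$-atom in $\gamma_Q^\circ$.
3. A *special* edge from every position of $Q$ to every position at which a variable of $\bar z$ occurs in $\gamma_Q^\circ$.

If no cycle contains a special edge, the *rank* of a position is the largest number of special edges on a path that starts there. Let $\mu(Q)$ be the largest rank of a position at which a variable of $\bar z$ occurs in $\gamma_Q^\circ$, or 0 if there is none. The *depth* $d$ is $1+\max_Q\mu(Q)$, or 0 if there are no quantifications. All ranks are at most $d$, and every position of $Q$ has rank greater than $\mu(Q)$. An atom is *critical* if it has a variable at a position of positive rank.

**Ties.** Fix a set $\mathcal G$ of input and state symbols. A formula $\beta$ *ties* a set $V$ of variables in each of the following cases:

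- $|V|\le1$;
- $\beta$ is an atom that contains all of $V$ and whose symbol is in $\mathcal G$;
- $\beta$ is a conjunction and some conjunct ties $V$;
- $\beta$ is a disjunction and every disjunct ties $V$;
- $\beta=\exists\bar z.\,\gamma$, where $\bar z\cap V=\emptyset$ and $\gamma$ ties $V$;
- $\beta$ ties $V\setminus\{y\}$ and has a conjunct $y=u$, where $u$ is a constant or belongs to $V\setminus\{y\}$.

**Definition 2.** A system is *admissible* if it satisfies the following conditions.

- **(A)** *Acyclicity.* No cycle contains a special edge.
- **(G)** *Guardedness.* There is a set $\mathcal G$ containing all input symbols such that $\Phi_R$ ties $\bar y$ for each state symbol $R\in\mathcal G$, and the body of each quantification ties $\bar y\cup\bar z$.
- **(P)** *Positivity.* There is a set $\mathcal P$ containing all input and quantification symbols with the following property. In the definitions of the mandatory quantifications and of the state symbols in $\mathcal P$, every critical atom occurs positively and has its symbol in $\mathcal P$.

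If all quantifications are voluntary, then (G) and (P) hold with no state symbols in $\mathcal G$ or $\mathcal P$.

### 2.3 Decidability

**Theorem 3.** *It is decidable whether an admissible system has a model. If it has one, then it has one in which every element outside the witness sorts is the value of a constant.*

*Proof.* Let $r$ be the width and $d$ the depth. We try all equality patterns among the constants, so we may fix the set $K$ of their values.

*Bags.* For $0\le m\le d$, an *$m$-bag* consists of $K$ and at most $r$ further elements. Elements of $K$ have *grade* $d$, and each further element has a grade in $\{m,\dots,d-1\}$. Thus $K$ is the only $d$-bag.

A *fact* is an expression $X(\bar u)$, where $X$ is an input, state or quantification symbol and $\bar u$ is a tuple of elements. It is *tracked* if the grade of each $u_i$ is at least the rank of $(X,i)$. The definition of the edges gives three properties.

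- **(T1)** If $X(\bar u)$ is tracked, so are all facts in the definition of $X$ at $\bar u$. For $X=Q$, this holds whenever $\bar z$ receives values of grade at least $\mu(Q)$.
- **(T2)** If the switch in an instance of $\gamma_Q^\circ$ is tracked, so are all facts in that instance.
- **(T3)** Every instance of a non-critical atom is tracked.

A *trace* on a bag assigns a truth value to each fact over the bag at each time. It is *consistent* if the following hold at all times, for all tuples in the bag.

- **(C1)** $R(\bar u)$ is false initially, and $\mathsf X R(\bar u)\leftrightarrow\Phi_R^\circ(\bar u)$.
- **(C2)** $\gamma_Q^\circ(\bar u,\bar v)\to Q(\bar u)$.
- **(C3)** $I(\bar u)\to\chi_I(\bar u)$.

A *demand* of an $m$-bag is a tracked fact $Q(\bar u)$ over it such that $m=d$ or some $u_i$ has grade $m$. In both cases $\mu(Q)<m$. Moreover, every $u_i$ has grade greater than $\mu(Q)$.

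A *witness* for this demand at time $t$ in a trace $\sigma$ consists of a tuple $\bar v$ and a trace $\sigma'$ on the $\mu(Q)$-bag $K\cup\bar u\cup\bar v$ such that:

- the elements of $\bar u$ keep their grades, and those outside $K\cup\bar u$ have grade $\mu(Q)$;
- $\sigma'$ and $\sigma$ agree at all times on the facts over $K\cup\bar u$;
- $\gamma_Q^\circ(\bar u,\bar v)$ holds in $\sigma'$ at time $t$.

By induction on $m$, call a trace on an $m$-bag *good* if it is consistent and every demand has, at every time at which it is true, a witness whose trace is good. We show that a model exists iff some good trace on $K$ satisfies $\omega$, and that the latter is decidable.

*Step 1: from a model to good traces.* In a model, interpret each symbol $Q$ by the formula it abbreviates. We claim that the restriction of the model to any $m$-bag of its elements is good, whatever the grades are. Consistency is immediate. For a demand $Q(\bar u)$ that is true at time $t$, choose $\bar v$ in the model that satisfies the body. Restrict the model to $K\cup\bar u\cup\bar v$, graded as a witness requires. This restriction is good by induction on $m$. In particular, the restriction to $K$ is good and satisfies $\omega$.

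*Step 2: from good traces to a model.* Build a tree whose root carries a good trace on $K$ satisfying $\omega$. For every node, every demand of its bag and every time at which that demand is true, add a child that carries a good witness. Rename the elements of the child outside $K\cup\bar u$ so that they are fresh. Let $U$ be the union of all bags. Each element of $U$ has a unique grade, and all elements outside $K$ have witness sorts.

Call a tuple, or a fact, *local* if its elements lie in a single bag. The nodes containing a given element form a connected subtree, and hence so do the nodes containing a given local tuple. Adjacent traces agree on their common facts. So each local fact has a well-defined *label* at each time, namely its value in any trace that contains it.

Define a temporal structure $\rho$ on $U$ as follows. An input fact is true at time $t$ iff it is local, tracked and labelled true at $t$. State relations start empty and evolve by their updates. Each $Q$ is interpreted by the formula it abbreviates.

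**Claim.** At every time:

- (a) every fact with symbol in $\mathcal G$ that is true in $\rho$ is local;
- (b) every tracked local fact is true in $\rho$ iff it is labelled true;
- (c) every local fact with symbol in $\mathcal P$ that is true in $\rho$ is labelled true.

We first note two consequences, for use in the induction.

(i) Suppose (a) holds at time $t$, and a formula that ties $V$ is true in $\rho$ at $t$. Then the values of $V$ form a local tuple. This follows by induction on the definition of ties, since every element lies in some bag and every bag contains $K$.

(ii) Suppose one of the definitions constrained by (P) is true in $\rho$ on a local tuple, and (b) and (c) hold for its facts. Then it is also true under the labels. Indeed, its non-critical atoms keep their values by (T3) and (b). Its critical atoms occur positively, and by (c) they can only change from false to true.

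We prove the claim by induction on time. At each time we treat inputs first, then state symbols, then quantifications from the inside out.

For inputs, the claim holds by construction. For state symbols it holds at time 0 by (C1). At time $t+1$, part (a) follows from (G) and (i) at time $t$. Part (b) follows from (C1), (T1) and (b) at time $t$. Part (c) follows from (C1) and (ii) at time $t$.

Now let $Q(\bar u)$ be local and true in $\rho$, and let $\bar v$ satisfy the body. By (G) and (i), some bag contains both $\bar u$ and $\bar v$. We show that $\gamma_Q^\circ(\bar u,\bar v)$ holds under the labels.

- If $Q$ is mandatory, this is (ii).
- If $Q$ is voluntary, its switch is true in $\rho$ and is therefore tracked. By (T2) and (b), all facts of $\gamma_Q^\circ(\bar u,\bar v)$ agree with their labels.

By (C2) in that bag, $Q(\bar u)$ is labelled true. This proves (c) and one direction of (b).

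Conversely, let $Q(\bar u)$ be tracked, local and labelled true at time $t$. Take the topmost node that contains $\bar u$. Either it is the root, or some $u_i$ is fresh there. In both cases $Q(\bar u)$ is a demand of that node. So some child satisfies $\gamma_Q^\circ(\bar u,\bar v)$ at time $t$, with all elements of $\bar v$ of grade at least $\mu(Q)$. By (T1) and (b), this formula holds in $\rho$. Hence $Q(\bar u)$ is true in $\rho$, and the claim is proved.

All facts over $K$ are tracked, so $\rho$ satisfies $\omega$ by (b). If $I(\bar u)$ is true in $\rho$, then it is tracked, local and labelled true. By (C3), $\chi_I(\bar u)$ holds under the labels. By (T1) and (b), applied at all times, it holds in $\rho$. Thus $\rho$ is a model of the required form.

*Step 3: automata.* View a trace as an infinite word whose letters are sets of facts. We construct Büchi automata for the good traces on $m$-bags by induction on $m$. Consistency is an LTL property.

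For a demand $Q(\bar u)$, there are finitely many choices of $\bar v$ up to renaming. For each choice, we already have an automaton for the good traces on $K\cup\bar u\cup\bar v$. Let it read the facts over $K\cup\bar u$ from the given trace and guess the others. Mark a transition if it can be taken with a guess that satisfies $\gamma_Q^\circ(\bar u,\bar v)$. Apply Lemma 1 to the disjoint union of these automata, where $\Sigma_0$ consists of the letters that contain $Q(\bar u)$.

Intersect the results for all demands with the automaton for consistency. For the bag $K$, intersect also with an automaton for $\omega$, and test for emptiness. ∎

## 3 Workflows

We use the workflow language of [4].

**Example 4.** The following variant of the conference workflow of [4] has agents $x,y$, papers $p$ and reports $r$.

```
(b1)  forall x,p may.    true -> Conf += (x,p)
(b2)  forall x,p may.    ¬Conf(x,p) -> Assign += (x,p)
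(b3)  forall x,p,r.      Assign(x,p) ∧ Oracle(x,p,r) -> Review += (x,p,r)
      loop (*) {
(b4)    forall x,y,p,r.    Assign(x,p) ∧ Review(y,p,r) -> Read += (x,p,r)
(b5)    forall x,p,r may.  Read(x,p,r) -> Review += (x,p,r)
(b6)    forall x,p,r may.  true -> Review -= (x,p,r)
(b7)    forall x,p,r.      true -> Read -= (x,p,r)
      }
```

Block (b4), which also appears in [12], displays reports without their authors. Referees may then endorse a report they have read or withdraw one, and the display is cleared. Block (b4) omits $y$, no input controls it, and its result flows back into *Review*.

### 3.1 Workflow Language

A workflow is built from *blocks* by sequencing, nondeterministic choice and nondeterministic loops. A block has the form **forall** $\bar x$ [**may**], followed by statements $\theta\to R\mathrel{+}=\bar u$ or $\theta\to R\mathrel{-}=\bar u$. Here $R$ is a *workflow relation*. The *guard* $\theta$ is a first-order formula over workflow relations and *oracles*, which are the secret inputs. The free variables of $\theta$ and $\bar u$ belong to $\bar x$.

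A statement *omits* the variables of $\bar x$ that do not occur in $\bar u$. A workflow is *non-omitting* if no statement omits a variable and all guards are quantifier-free.

### 3.2 Semantics

An execution follows an infinite path in the control flow graph and executes one block per step. Workflow relations are initially empty, and a terminated execution repeats its final state. Oracles may change at every step. So may the input relation $\mathit{Choice}_b(\bar x)$ of a **may** block $b$, which is conjoined to every guard of $b$. Guards are evaluated in the state before the block.

Consider a statement with target $R(\bar u)$ and omitted variables $\bar z$. Rename each variable of $\bar u$ to the parameter $y_i$ of the place where it first occurs. The statement *selects* the tuples $\bar y$ that satisfy
$$
\mathit{eq}\land\theta_0\land\exists\bar z.\,\theta_1 .
$$
Here $\mathit{eq}$ consists of the equalities $y_i=u_i$ for the remaining places, $\theta_1$ collects the conjuncts of the guard in which an omitted variable is free, and $\theta_0$ collects the other conjuncts. If nothing is omitted, the last conjunct is absent.

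The new value $\Phi_{b,R}(\bar y)$ of $R$ is obtained from $R(\bar y)$ by processing the statements for $R$ in order. An addition adds its selection as a disjunct, and a deletion adds the negated selection as a conjunct.

This defines a system $\mathcal S(w)$ whose models are the executions of $w$. Its state symbols are the workflow relations. Its inputs are the oracles, the choice relations and a nullary symbol $e$ for each control flow edge, all with permission *true*. Its updates are
$$
\Phi_R=\bigvee_e\big(e\land\Phi_{b(e),R}\big),
$$
where $b(e)$ is the possibly empty block on $e$. Its goal $\mathit{path}$ says that exactly one edge holds at each time and that these edges form a path from the entry node.

We write $R(\bar x):=\beta$ for a block that deletes all tuples of $R$ and adds those satisfying $\beta$. Assignments over the same variables can share a block and are then simultaneous.

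### 3.3 Admissible Workflows

The quantification of the variables omitted in a **may** block is declared voluntary, with switch $\mathit{Choice}_b(\bar x)$. All other quantifications, including those written in guards, are mandatory. A workflow $w$ is *admissible* if $\mathcal S(w)$ is. A non-omitting workflow has no quantifications, so it is admissible and has depth 0.

In Example 4, the only quantification is $Q(p,r)=\exists y.\,\mathit{Review}(y,p,r)$. Its special edges end in a position of agent sort. Ordinary edges preserve sorts, and $Q$ has no position of that sort. So (A) holds and the depth is 1. For (G), add *Review* to the inputs. For (P), add *Review* and *Read* to the inputs and $Q$. The critical atoms are those of *Review*, *Read* and $Q$, and they all occur positively.

## 4 Hyperproperties

### 4.1 Non-interference in Workflows

We spell out the HyperFOLTL property of [4] in terms of pairs of executions.

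**Agent model.** The first argument of every workflow relation, choice relation and oracle has an agent sort. Consider two executions with the same universe, constants and control flow path. An agent $x$ *observes a difference* at time $t$ if the executions disagree at $t$ on a fact $R(x,\dots)$ of a workflow relation. It *deviates* at $t$ if they disagree at $t$ on a fact $\mathit{Choice}_b(x,\dots)$.

Let $\mathit{obs}(x)$ and $\mathit{dev}(x)$ be the first such times, or $\infty$ if there are none. The agent is *stubborn* if $\mathit{dev}(x)=\infty$, and *causal* if $\mathit{obs}(x)\le\mathit{dev}(x)$.

**Declassification.** A *policy* $\varphi$ gives an FOLTL formula $\varphi_O(a,\bar y)$ for each oracle $O$. The formula says when the observer $a$ may learn $O(\bar y)$.

**Violations.** A *violation* is a pair of executions as above, together with a stubborn agent $a$, such that:

- $a$ observes a difference at some time;
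- whenever the executions disagree on a fact $O(\bar u)$, the formula $\varphi_O(a,\bar u)$ is false in both at that time.

*Non-interference with declassification for $k$ causal agents* holds if there is no violation in which some agents $a_1,\dots,a_k$ are causal and all others are stubborn.

**Admissible policies.** Extend the position graph of $\mathcal S(w)$ by an ordinary edge $(O,i)\to(Y,j)$ whenever $y_i$ is the $j$-th argument of a $Y$-atom in $\varphi_O$. The pair $(w,\varphi)$ is *admissible* if (A), (G) and (P) hold with the extended graph, and in addition:

- **(D)** The negation normal form of each $\neg\varphi_O$ has no existential quantifier, and no universal quantifier over a witness sort.

The depth of the pair is computed in the extended graph. For the width, $\varphi_O$ is counted as if it were an update of $O$. Example 4 with the policy $\neg\mathit{Conf}(a,p)$ is admissible and has depth 1.

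### 4.2 Verification

**Theorem 5 (Main theorem).** *Given an admissible pair $(w,\varphi)$ and a number $k$, it is decidable whether $w$ satisfies non-interference with declassification for $k$ causal agents and arbitrarily many stubborn agents.*

*Proof.* We build a system that has a model iff there is a violation. Add constants $a,a_1,\dots,a_k$, trying all choices of agent sorts for them. Add also $(k+1)r$ constants of each sort, where $r$ is the width.

Take two copies $X_1,X_2$ of every symbol $X$ of $\mathcal S(w)$ other than the control flow edges, which are shared. Copy the updates accordingly. Add nullary inputs $p_1,\dots,p_k$ with permission *true*.

For a choice relation or oracle $I$ and $h\in\{1,2\}$, the permission of $I_h$ is $I_{3-h}(\bar y)\lor\alpha_I(\bar y)$. So the two copies may disagree only where $\alpha_I$ holds. We set
$$
\alpha_{\mathit{Choice}}(\bar y):=y_1\ne a\land\bigvee_{i=1}^k(y_1=a_i\land p_i),
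\qquad
\alpha_O(\bar y):=\psi_{O,1}(a,\bar y)\land\psi_{O,2}(a,\bar y).
$$
Equalities between different sorts are read as false. The formula $\psi_{O,h}$ is copy $h$ of the negation normal form of $\neg\varphi_O$, with each universal quantifier replaced by a conjunction over the constants of its sort.

Let $\delta(x)$ be the disjunction of $R_1(x,\bar c)\not\leftrightarrow R_2(x,\bar c)$ over all workflow relations $R$ and tuples $\bar c$ of constants. The goal is
$$
\mathit{path}\land\mathsf F\,\delta(a)\land\bigwedge_{i=1}^k\big(\neg p_i\;\mathsf W\;\delta(a_i)\big).
$$

This system is admissible. Forgetting the index $h$ maps each of its edges either to an edge of the same kind in the graph of $(w,\varphi)$ or to an ordinary self-loop. So (A) holds, ranks do not increase, and no new atoms become critical. For (G) and (P), take both copies of $\mathcal G$ and $\mathcal P$ and add the $p_i$.

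Suppose there is a violation. For each of $a,a_1,\dots,a_k$ that observes a difference, use the new constants to name the tuple in which it first does so. Let $p_i$ hold from time $\mathit{obs}(a_i)$ on. Then the goal and the permissions of the choice relations hold. Restricting universal quantifiers weakens a formula in negation normal form, so the permissions of the oracles hold as well.

Conversely, suppose the system has a model, and take one of the form given by Theorem 3. By (D), $\psi_{O,h}$ is equivalent in this model to copy $h$ of $\neg\varphi_O$. So the oracles disagree only where the policy allows it. The agent $a$ never deviates, and it observes a difference. Only the $a_i$ can deviate. If $a_i$ deviates at time $t$, then $p_i$ holds at $t$, so $\delta(a_i)$ held at or before $t$. Thus each $a_i$ is causal, and we have a violation.

Theorem 3 now gives the decision procedure. ∎

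*Remark.* If the policy has no temporal operators, the answer is the same over finite universes. Let $\delta(a)$ hold at time $T$ in the root trace. In Step 2 of the proof of Theorem 3, create children only for times up to $T$, and make all inputs other than the control flow edges false after $T$. The tree is then finite, and the claim holds up to time $T$ by the same proof. This suffices for the goal and the permissions above.

**Corollary 6.** *The problem of Theorem 5 is decidable in each of the following cases.*

1. *The workflow is non-omitting, and the negation normal form of each $\neg\varphi_O$ has no existential quantifier.*
2. *Guards and policy are quantifier-free, and each omitting statement is the only statement of a **may** block. Moreover, workflow relations and oracles have positive integer levels such that:*
   - *the symbols in $\varphi_O$ have at most the level of $O$;*
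   - *the symbols in the guard of a statement for $R$ have at most the level of $R$, and a smaller level if the statement omits a variable.*

*Proof.* In case 1 there are no quantifications and no witness sorts. In case 2 all quantifications are voluntary. Give each quantification the level of the relation it updates, and give its switch one level less. Give all other choice relations level 0. Then no edge increases the level and every special edge decreases it, so (A) holds. ∎

Case 1 is the decidability theorem of [4]. Case 2 is the stratified, input-controlled setting, with arbitrary negation, deletions and resets. Example 4 falls under neither case.

### 4.3 Unbounded Coalitions

Now let all agents be causal. A *relay* is a sequence $x_1,\dots,x_m$ of deviating agents with $\mathit{dev}(x_i)<\mathit{obs}(x_{i+1})$ for all $i<m$. The *relay length* of a violation is the supremum of the lengths of its relays. A violation with $k$ causal agents has relay length at most $k$. A bound on the relay length, however, puts no bound on the number of deviating agents.

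**Theorem 7.** *Let $(w,\varphi)$ be admissible, with only voluntary quantifications and with a policy free of quantifiers and temporal operators. Given $(w,\varphi)$ and $k$, it is decidable whether there is a violation of relay length at most $k$ in which all agents are causal.*

*Proof.* Associate the interval $[\mathit{obs}(x),\mathit{dev}(x)]$ with each deviating agent $x$. The relay length is at most $k$ iff there are times $t_1\le\dots\le t_k$ such that every interval contains one of them.

One direction holds because the intervals of a relay are disjoint. For the other, let $t_1$ be the least right endpoint, and let $t_{j+1}$ be the least right endpoint of an interval that begins after $t_j$. The intervals so chosen form a relay, so the process stops after at most $k$ points. An interval contains the first $t_j$ that is not before its left endpoint.

We cut time at these points and use separate symbols for each phase.

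*The system.* Add a constant $a$ and, for each sort, as many constants as the width. For $0\le j\le k$ and $h\in\{1,2\}$, take copies $R_h^j$ of the workflow relations and $I_h^j$ of the choice relations and oracles. The control flow edges are shared. Add nullary inputs $\mathit{ph}_0,\dots,\mathit{ph}_k$ with permission *true*.

Write $\hat R_h^j$ for $R_h^0\lor\dots\lor R_h^j$. Let $\beta_h^j$ result from $\beta$ by replacing each $R$ by $\hat R_h^j$ and each $I$ by $I_h^j$. The update of $R_h^j$ is $\mathit{ph}_j\land(\Phi_R)_h^j$.

For $j\ge1$ and each agent sort, add a unary state symbol $\mathit{Inf}^j$ with the update
$$
\mathit{Inf}^j(x)\lor\bigvee_R\exists\bar z.\,\Big(J_R^j(x,\bar z)\land\big(\hat R_1^{j-1}(x,\bar z)\not\leftrightarrow\hat R_2^{j-1}(x,\bar z)\big)\Big).
$$
The $J_R^j$ are new inputs with permission *true*, and they serve as switches.

The permission of $I_h^j$ is $I_{3-h}^j(\bar y)\lor\alpha$. For an oracle, $\alpha$ is $\neg(\varphi_O)_1^j\land\neg(\varphi_O)_2^j$. For a choice relation, $\alpha$ is $y_1\ne a\land\mathsf X\,\mathit{Inf}^j(y_1)$ if $j\ge1$, and *false* if $j=0$.

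The goal requires $\mathit{path}$ and $\mathsf F\,\delta(a)$, where $\delta$ is formed with $\hat R_1^k$ and $\hat R_2^k$. It also requires that exactly one symbol $\mathit{ph}_{j(t)}$ holds at each time $t$, and that $j(t)$ never decreases.

*Admissibility.* All quantifications are voluntary, so only (A) needs checking. Put $R_h^j$, $I_h^j$ and the quantifications in the update of $R_h^j$ into layer $2j$. Put $\mathit{Inf}^j$, its quantifications and the $J_R^j$ into layer $2j-1$. No edge leads to a higher layer, so a cycle stays within one layer.

In an even layer, a cycle through a special edge would project to such a cycle for $(w,\varphi)$. In an odd layer, special edges end in positions of the $J_R^j$, and these have only self-loops within the layer. So (A) holds.

*Correctness.* Given a control flow path, a non-decreasing function $j(t)$ and values for the inputs, let $\pi_h$ be the execution of $w$ whose inputs at time $t$ are the $I_h^{j(t)}$. Induction on $t$, using $j(t-1)\le j(t)$, shows:

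$(*)$ At time $t\ge1$, the copy $R_h^{j(t-1)}$ equals $R$ in $\pi_h$, and all other copies $R_h^j$ are empty.

Take a model. By $(*)$, the executions $\pi_1,\pi_2$ and the agent $a$ form a violation. Let $x$ deviate first at time $t$, let $j=j(t)$, and let $t_j$ be the first time in phase $j$. By the permission, $j\ge1$, and at some time $s\le t$ some $\hat R_1^{j-1}$ and $\hat R_2^{j-1}$ disagree on a tuple that begins with $x$. By $(*)$, we have $s\ge1$ and $j(s-1)<j$, and $x$ observes a difference at time $s$. Hence
$$
\mathit{obs}(x)\le s\le t_j\le\mathit{dev}(x).
$$
So all agents are causal, and the relay length is at most $k$.

Conversely, take a violation and times $t_1\le\dots\le t_k$ as above. Let $j(t)$ be the number of indices $i$ with $t_i\le t$. Put the inputs at time $t$ into the copies $I_h^{j(t)}$, leave the other copies empty, and make every $J_R^j$ true everywhere.

Suppose $x$ deviates at time $t$. Then $1\le\mathit{obs}(x)\le t_i\le t$ for some $i$, so $j(\mathit{obs}(x)-1)<j(t)$. By $(*)$, $\mathit{Inf}^{j(t)}(x)$ holds from time $\mathit{obs}(x)+1$ on, and the deviation is permitted. The permissions of the oracles and the goal follow from $(*)$. So the system has a model, and Theorem 3 applies. ∎

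### 4.4 Undecidability

**Lemma 8.** *Let $w$ be a workflow without oracles, let $c$ be an agent constant, and let $\beta$ and $\eta$ be first-order sentences over the workflow relations. Append the block*
$$
\textbf{forall}.\ \ \beta\land O(c)\to\mathit{Leak}\mathrel{+}=(c)
$$
*with new symbols $O$ and $\mathit{Leak}$, and set $\varphi_O=\eta$. There is a violation with only stubborn agents iff some execution of $w$ terminates in a state that satisfies $\beta\land\neg\eta$.*

*Proof.* The states of the two executions agree until the last block. That block creates a difference iff $\beta$ holds and the executions disagree on $O(c)$. They may disagree iff $\eta$ is false. ∎

**Theorem 9.** *If any one of (A), (G), (P) and (D) is dropped, the problem of Theorem 5 becomes undecidable. This holds for $k=0$, a single sort and relations of arity at most two.*

*Proof.* We reduce from the halting problem for a deterministic Turing machine $M$ on empty input. By adding a step counter, we may assume that $M$ never repeats a configuration.

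All four workflows begin with the same non-omitting loop. In each iteration, every element chooses a letter by filling freshly cleared unary relations in **may** blocks. After $n$ iterations, each element has chosen a word of length $n$. Unary and binary relations store the states of deterministic finite automata that read one such word, or two in parallel. After the loop, quantifier-free formulas can therefore express:

- $\mathit{Init}(x)$: the word of $x$ is the initial configuration on $n$ cells;
- $\mathit{Halt}(x)$: the word of $x$ is a halting configuration;
- $\mathit{Step}(x,y)$: the word of $y$ is the successor configuration of the word of $x$, or both are the same halting configuration.

In each case we apply Lemma 8, with $\eta=\mathit{false}$ unless stated otherwise.

*Without (A).* Continue with

```
forall x. Init(x) -> Reach += (x)
loop (*) { forall x,y may. Reach(x) ∧ Step(x,y) -> Reach += (y) }
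```

and let $\beta=\mathit{Reach}(c)\land\mathit{Halt}(c)$. Then $\beta$ can be reached iff $M$ halts. The only quantification is voluntary, so (G) and (P) impose nothing.

*Without (P).* Continue with

```
forall x,y may. Step(x,y) -> E += (x,y)
forall x,y.     E(x,y) -> Out += (x)
```

and let
$$
\beta=\mathit{Init}(c)\land\mathit{Out}(c)\land\neg\exists x,y.\,\big(E(x,y)\land\neg\mathit{Out}(y)\big).
$$
Condition (A) holds, and (G) holds with $E\in\mathcal G$. If $\beta$ holds, an infinite $E$-path starts at $c$. There are finitely many words of length $n$, so $M$ halts. Conversely, if $M$ halts, take one element for each configuration of its computation, let $c$ carry the initial one, and let $E=\mathit{Step}$.

*Without (G).* Begin each iteration of the first loop with the *birth step*

```
New(x) := false
forall x may. ¬Born(x) -> New += (x); ¬Born(x) -> Born += (x)
```

Then add $c$ to a relation $\mathit{Gap}$ if $\neg\exists z.\,\mathit{New}(z)$ holds. Using quantifier-free updates, record in $\mathit{First}$ the elements born in the first iteration, and in $\mathit{Next}(x,y)$ that $y$ was born one iteration after $x$. Let
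$$
\begin{aligned}
\xi&=\exists x,y.\,\big(\mathit{Next}(x,y)\land\neg\mathit{Step}(x,y)\big),\\
\beta_0&=\neg\mathit{Gap}(c)\land\mathit{Born}(c)\land\mathit{Halt}(c)\land\neg\exists x.\,\big(\mathit{First}(x)\land\neg\mathit{Init}(x)\big),
\end{aligned}
$$
and $\beta=\beta_0\land\neg\xi$. All quantifications are closed, so there are no special edges, and (A) and (P) hold.

If $\beta$ holds, some element is born in every iteration. By induction on $i$, all elements born in iteration $i$ carry the $i$-th configuration, where a halting configuration is repeated. Since $c$ is born and carries a halting configuration, $M$ halts. Conversely, if $M$ halts, take $n$ larger than its time and space. Let one element be born in each iteration and carry the corresponding configuration, with $c$ born last.

*Without (D).* Use the previous workflow with $\beta=\beta_0$ and $\eta=\xi$. Each remaining quantification involves a single variable, so (G) holds too. The policy violates only the restriction on witness sorts. ∎

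Undecidability for unboundedly many causal agents was shown in [4] using quantified temporal declassification conditions. It also holds for the policies of Theorem 7.

**Theorem 10.** *Without the bound $k$, the problem of Theorem 7 is undecidable, even for non-omitting workflows.*

*Proof.* Continue the first loop of the previous proof with

```
forall x. Init(x) ∧ O(x) -> S += (x)
loop (*) { forall x,y may. Step(x,y) -> Msg += (y,x) }
```

and let $\varphi_O(a,x)=\neg\mathit{Halt}(a)$.

In a violation, the states of the two executions agree until the oracle is read. The oracles must disagree at that time, so $\mathit{Halt}(a)$ holds. Later differences lie in $S$ or in $\mathit{Msg}$. A difference in $S(x)$ implies $\mathit{Init}(x)$. A difference in $\mathit{Msg}(y,x)$ implies $\mathit{Step}(x,y)$ and an earlier deviation of $x$, so $x$ has observed a difference earlier. By induction on time, every agent that observes a difference carries a reachable configuration. Hence $M$ halts.

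Conversely, let $x_0,\dots,x_m$ carry a halting computation, and let $a=x_m$. Let the executions disagree on $O(x_0)$ when it is read. In iteration $i=0,\dots,m-1$ of the last loop, let $x_i$ choose $(x_i,x_{i+1})$ in the first execution only. This is a violation in which all agents are causal. ∎

## 5 Complexity

**Theorem 11.** *Consider the problem of Theorem 5, with $k$ in unary, for pairs of depth at most a fixed $d$.*

1. *It is in $(d+1)$-EXPSPACE, and in $d$-EXPSPACE if the width is bounded.*
2. *For $d\ge1$ it is $d$-EXPSPACE-hard, already for width 2, $k=0$, the policy false, and only voluntary quantifications.*

*In particular, the problem for unbounded depth is not elementary.*

### 5.1 Size of the Automata

*Proof of Theorem 11(1).* For a system of size $n$ and width $r$, put $f=(2n)^{r+1}$. The number of bags up to renaming, the number of facts over a bag and the size of the consistency formula are all $f^{O(1)}$.

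Let $s_m$ bound the number of states that Step 3 of the proof of Theorem 3 uses for $m'$-bags with $m'\le m$. By Lemma 1, we may take
$$
s_0=2^{f^{O(1)}},\qquad s_m=2^{f^{O(1)}s_{m-1}}.
$$
So the automata for $m<d$ can be stored in space $\exp_d(f^{O(1)})$, and so can a single state of the final automaton. By Savitch's theorem, emptiness of the final automaton can be tested on the fly within a bound of the same form.

For bounded width, the system in the proof of Theorem 5 has polynomial size, so $f$ is polynomial. In general, its size is at most exponential and its width is polynomial, so $f$ is exponential. ∎

### 5.2 Lower Bound

We use the yardstick method, as in the lower bounds for quantified temporal logic [13]: a timer for $N$ steps is used to build a timer for at least $2^N$ steps.

*Proof of Theorem 11(2).* A *ring machine* is a deterministic finite transducer with an initial state $q_0$ and a halting state $q_h\ne q_0$ that has no transitions. When run with *delay* $N$, it writes one letter in each step $i=0,1,\dots$. It reads a blank if $i<N$, and otherwise the letter it wrote in step $i-N$.

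Such a machine has a circular tape of length $N$, and it can mark the first cell in its first step. By counting in binary, a fixed ring machine $C$ halts for every delay $N$, after at least $2^N$ steps. Given a deterministic Turing machine and an input, one can also construct in polynomial time a ring machine that simulates one step of the Turing machine per revolution, provided that $N$ exceeds the space needed. It halts iff the input is accepted.

Take an instance of a problem in $d$-EXPSPACE. Choose $n\ge1$, polynomial in its size, such that $\exp_d(n)$ exceeds the space needed. Let $M_1=\dots=M_{d-1}=C$, and let $M_d$ be the simulating machine. Put $N_0=2^n$, and for $1\le j<d$ let $N_j$ be the halting time of $M_j$ with delay $N_{j-1}$. Then $N_{d-1}\ge\exp_d(n)$. So $M_d$ halts with delay $N_{d-1}$ iff the instance is positive.

The workflow is a single loop, whose iterations we call rounds. Each element $x$ is born in at most one round $s(x)$. Its *age* in round $t$ is $t-s(x)$. From its birth on, it runs all the machines $M_j$, and unary relations $\mathit{St}^j_q$ hold their states. For $j\ge1$ put
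$$
\mathit{Done}^j=\mathit{St}^j_{q_h},\qquad \mathit{Run}^j=\bigvee_{q\ne q_h}\mathit{St}^j_q .
$$
A further $n+1$ unary relations count the age in binary, stopping at $2^n+1$. Quantifier-free formulas $\mathit{Run}^0(x)$ and $\mathit{Done}^0(x)$ express that $x$ is born and has age less than $N_0$ or equal to $N_0$, respectively.

A round has four parts.

1. Perform the birth step from the proof of Theorem 9. Add the new elements to each $\mathit{St}^j_{q_0}$.
2. For each $j\ge1$ and each letter $\tau$, clear $\mathit{Rd}^j_\tau$ and execute
$$
\textbf{forall}\ x,z\ \textbf{may}.\ \ \mathit{Mem}^j_\tau(x,z)\land\mathit{Done}^{j-1}(z)\to\mathit{Rd}^j_\tau\mathrel{+}=(x).
$$
For the blank, $\mathit{Rd}^j_\tau(x)$ abbreviates $\mathit{Run}^{j-1}(x)$.
3. For each transition $(q,\tau)\mapsto(q',\tau')$ of $M_j$, add $(x,z)$ to $\mathit{Mem}^j_{\tau'}$ if $\mathit{St}^j_q(x)\land\mathit{Rd}^j_\tau(x)\land\mathit{New}(z)$ holds.
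4. Simultaneously, advance the age counters of the born elements and assign to each $\mathit{St}^j_{q'}(x)$ the disjunction of $\mathit{St}^j_q(x)\land\mathit{Rd}^j_\tau(x)$ over the transitions into $q'$.

After part 1 of every round, the following hold, where $M_j$ is run with delay $N_{j-1}$.

- $\mathit{St}^j_q(x)$ implies that $x$ is born and that $M_j$ is in state $q$ at the time given by the age of $x$.
- $\mathit{Mem}^j_\tau(x,z)$ implies that $x$ and $z$ were born in earlier rounds, that $s(x)\le s(z)$, and that $M_j$ writes $\tau$ in step $s(z)-s(x)$.

We use induction on the round $t$. By the first invariant, or by the counter if $j=1$, $\mathit{Done}^{j-1}(z)$ implies $s(z)=t-N_{j-1}$. Likewise, $\mathit{Run}^{j-1}(x)$ implies $t-s(x)<N_{j-1}$. Together with the second invariant, this shows that $\mathit{Rd}^j_\tau(x)$ can hold only for the symbol $\tau$ that is due to be read in step $t-s(x)$. So parts 3 and 4 preserve both invariants.

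Now suppose that some element is born in every round and that all choices in part 2 are made. Since $N_{j-1}\ge1$, the required $\mathit{Mem}$ fact was stored in an earlier round. The same induction then shows that both implications are equivalences.

Hence some execution terminates with $\mathit{Done}^d(c)$ iff $M_d$ halts. We apply Lemma 8 and use that $d$-EXPSPACE is closed under complement.

The workflow has polynomial size and width 2, and all its quantifications are voluntary. To bound its depth, assign weights to positions.

- Weight $j$ goes to the positions of $\mathit{St}^j_q$, of $\mathit{Rd}^j_\tau$ and of the quantifications for $j$ in part 2. It also goes to the first positions of their switches and of $\mathit{Mem}^j_\tau$.
- Weight $j-1$ goes to the second positions of these switches.
- Weight $d$ goes to the position of $\mathit{Leak}$, and weight 0 to all remaining positions.

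No edge increases the weight, and the special edges for $j$ lead from weight $j$ to weight at most $j-1$. So (A) holds, and the depth is at most $d$. ∎

## 6 Related Work

The workflow model and the notions of stubborn and causal agents originate in [5], which treats workflows without loops. The language with loops and the problem studied here are from [4]. The decidability theorem of [4] is the special case of Theorem 5 stated in Corollary 6(1). That paper also proves undecidability results by reductions from tiling. The first case of Theorem 9 and Theorem 10 follow its ideas of computing reachability and of passing a secret along a chain of agents.

Müller, Seidl and Zălinescu [10] treat general workflows by self-composition and by searching for universal inductive invariants, which is sound but incomplete. Our use of two copies of the workflow, and of a predicate for the agents that have seen a difference, follows their approach. Seidl, Müller and Finkbeiner [12] extend this line of work to safety games and classify the monadic case.

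The closest work is that of Müller and Seidl [9]. The idea of letting an input predicate control an existential quantifier is theirs, and it underlies our voluntary quantifications. They prove that weakest precondition iteration terminates for three subclasses of first-order transition systems, and they derive decidability of non-interference for bounded coalitions.

For workflows, Corollary 6(2) shows that stratification and input control suffice without further restrictions. Theorem 5 weakens both of these assumptions, and Theorem 7 removes the bound on the size of the coalition. On the other hand, the method of [9] produces inductive invariants and is not tied to empty initial relations. Our results say nothing about the termination of their iteration.

Condition (A) adapts weak acyclicity from data exchange [3]. Bagheri Hariri et al. [2] use weak acyclicity to bound the number of values in a run of a data-centric system. Here it bounds only the depth of the witness tree. Condition (G) and the unravelling into a tree of bags come from the guarded fragment [1, 6].

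Other decidable fragments of FOLTL include the monodic fragments [7] and the fragments with a bounded domain property of Peyras, Brunel and Chemouil [11]. The update formula of a binary relation is already not monodic, and our procedure does not rest on a bound on the domain.

## 7 Conclusion

We have extended the decidability of non-interference with declassification from non-omitting to admissible workflows. At bounded width, each level of depth costs exactly one exponential in space. Dropping any one of the four conditions leads to undecidability, although finer decidable classes may well exist. For voluntary quantifications and quantifier-free, non-temporal policies, the bound on the size of a coalition can be replaced by a bound on its relay length.

We have not implemented the procedure. The natural first target is depth 1, which contains Example 4 and needs only one layer of the construction in Lemma 1.

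## References

[1] H. Andréka, I. Németi, J. van Benthem. Modal languages and bounded fragments of predicate logic. *Journal of Philosophical Logic* 27, 1998.

[2] B. Bagheri Hariri, D. Calvanese, G. De Giacomo, A. Deutsch, M. Montali. Verification of relational data-centric dynamic systems with external services. *PODS*, 2013. arXiv:1203.0024.

[3] R. Fagin, P. G. Kolaitis, R. J. Miller, L. Popa. Data exchange: semantics and query answering. *Theoretical Computer Science* 336, 2005.

[4] B. Finkbeiner, C. Müller, H. Seidl, E. Zălinescu. Verifying security policies in multi-agent workflows with loops. *CCS*, 2017. arXiv:1708.09013.

[5] B. Finkbeiner, H. Seidl, C. Müller. Specifying and verifying secrecy in workflows with arbitrarily many agents. *ATVA*, 2016.

[6] E. Grädel. On the restraining power of guards. *Journal of Symbolic Logic* 64, 1999.

[7] I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Annals of Pure and Applied Logic* 106, 2000.

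[8] S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoretical Computer Science* 32, 1984.

[9] C. Müller, H. Seidl. Stratified guarded first-order transition systems. *Formal Methods in System Design*, 2022. doi:10.1007/s10703-022-00404-9. Conference version: *SAS*, 2020.

[10] C. Müller, H. Seidl, E. Zălinescu. Inductive invariants for noninterference in multi-agent workflows. *CSF*, 2018.

[11] Q. Peyras, J. Brunel, D. Chemouil. A bounded domain property for an expressive fragment of first-order linear temporal logic. *TIME*, 2019.

[12] H. Seidl, C. Müller, B. Finkbeiner. How to win first-order safety games. *VMCAI*, 2020. arXiv:1908.05964.

[13] A. P. Sistla, M. Y. Vardi, P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *Theoretical Computer Science* 49, 1987.

[14] M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Information and Computation* 115, 1994.
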